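# Staircase renormalization group flow at the avalanche-driven many-body localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with rigorous error bounds, the critical behavior of the Morningstar–Huse–Imbrie renormalization group (RG) for the many-body localization (MBL) transition, for bare models near the avalanche threshold. The critical flow does not follow the smooth separatrix with power-law distributed thermal inclusions on which existing two-parameter theories rest. The inclusions instead form separated generations with exponential length distributions, the $n$th of size $2^n n!\,e^{O(\sqrt n)}$. At a distance $\delta$ from the transition the correlation length is $|\delta|^{-\nu(\delta)}$, with $\nu(\delta)=\log_2\log_2|\delta|^{-1}-\log_2(e/2)+o(1)$. On the localized side, the renormalized distance to the avalanche threshold vanishes as $1/(4\log_2|\delta|^{-1})$. This proves the predicted leading divergence of the correlation length, fixes its power-law factor, and corrects the predicted separatrix and critical window.

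*Introduction.*— An isolated disordered quantum chain may thermalize or may be many-body localized. The localized phase has been constructed under an assumption on level statistics [1–3], but its transition remains beyond microscopic methods. The transition is believed to be driven by avalanches, in which rare thermal inclusions thermalize their surroundings [4,5]. Predictions for its critical behavior come from strong-randomness RGs [6,7].

Zhang *et al.* [8] solved an RG that treats thermal (T) and insulating (I) blocks symmetrically. Goremykina, Vasseur and Serbyn [9] broke this symmetry and proposed Kosterlitz–Thouless (KT) scaling, which Ref. [10] connected to avalanches. Morningstar and Huse [11] let the asymmetry flow. Morningstar, Huse and Imbrie (MHI) [12] wrote exact flow equations for a version of that RG and argued that $\xi\sim\delta^{-\log_2\log_2\delta^{-1}}$. Their analysis, extended to correlated disorder in Ref. [13], is to our knowledge the most complete available. Both Refs. [9] and [12] reduce a functional RG to two couplings by taking the critical distribution of T lengths to stay close to $\ell^{-2}$.

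In this work we analyze the exact MHI equations without this reduction. The $\ell^{-2}$ profile turns out to be unstable to log-periodic modulations. We prove that a broad class of bare models reaches a different critical trajectory, along which the couplings advance in steps. We then obtain the scaling laws on both sides of the transition. All proofs are in the Supplementary Material.

*RG rules.*— A T block is described by its length $\ell$. An I block is described by its deficit $d$, the length of the shortest T block that can thermalize it. Its physical length is $d/x$, where $x>0$ is the excess of the decay rate of interactions over the avalanche threshold. The block with the smallest $\ell$ or $d$ defines the cutoff $\Lambda$ and is merged with its neighbors [11,12]:

$$
d_{\rm new}=d_1-\Lambda+d_2,\qquad \ell_{\rm new}=\ell_1+\Lambda/x+\ell_2 . \tag{1}
$$

After each move $x$ is reset to the total deficit divided by the total length of the I blocks. These are the rules of Ref. [9] with $\alpha=-1$ and a running $\beta=1/x$.

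*Flow equations.*— The rules preserve an exponential distribution of deficits, $\mu_\Lambda e^{-\mu_\Lambda(d-\Lambda)}$ [11]. Let $s_\Lambda(\ell)$ be $\mu_\Lambda$ times the probability density of T lengths. Its tail $S_\Lambda(h)=\int_h^\infty s_\Lambda$ obeys $S_\Lambda(\Lambda)=\mu_\Lambda$. The exact MHI equations take the form (Sec. S1)

$$
\partial_\Lambda S_\Lambda(h)=Q_\Lambda(h)\equiv\iint d\ell\,d\ell'\,s_\Lambda(\ell)s_\Lambda(\ell')\,\mathbf 1\{\ell\le h<\ell+\ell'+\Lambda/x_\Lambda\},\quad h\ge\Lambda, \tag{2}
$$

$$
M_\Lambda\equiv(1+x_\Lambda^{-1})(1+\Lambda\mu_\Lambda)=M_0\exp\int_0^\Lambda\frac{\mu_t\,dt}{1+t\mu_t}. \tag{3}
$$

We start at $\Lambda=0$ from $S_0=\mu_0H$, where $H(h)$ is the probability that a bare T block is longer than $h$. We tune $\mu_0$ at fixed $x_0$ and $H$.

The product $\Lambda\mu_\Lambda$ is the rate, per unit $\ln\Lambda$, at which an I block thermalizes. A flow is *thermal* if $\mu_\infty>0$. It is *localized* if $\Lambda\mu_\Lambda\to0$ and $x_\infty>0$. The correlation length is the last scale at which the flow is in the critical range,

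$$
\xi=\sup\{\Lambda:\ x_\Lambda^2\le\Lambda\mu_\Lambda\le1\}. \tag{4}
$$

Replacing $x^2$ by another fixed power greater than one does not change our results.

*Generations of thermal inclusions.*— We first describe the mechanism informally. Suppose that $x$ is small and the T blocks have lengths of order $\lambda$. Two of them, a distance $g$ apart, merge if both are longer than $xg$. The product has length close to $g$, so it belongs to a new generation with tail

$$
S'(h)\simeq\int_{xh}^\infty S(y)^2\,dy .
$$

This is the integrated form of the MHI recursion, Eq. (2) of Ref. [12]. We keep its full dependence on the shape of $S$. With $S(h)=(4x/\lambda)F(h/\lambda)$ and $\lambda'=\lambda/2x$, it becomes $F'=\mathcal RF$, where

$$
(\mathcal RF)(z)=2\int_{z/2}^\infty F(y)^2\,dy . \tag{5}
$$

One fixed profile is $F=1/(4z)$. It gives the $\ell^{-2}$ law and the MHI separatrix $\Lambda\mu=x$. Linearizing about it, a perturbation $z^{-1-i\omega}$ is multiplied at each generation by

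$$
\frac{2^{1+i\omega}}{1+i\omega}. \tag{6}
$$

The mode $\omega=0$ is the doubling instability identified by MHI. However, every mode with $|\omega|<\sqrt3$ also grows, and tuning one parameter cannot remove them all.

A second fixed profile is $F=e^{-z}$. It has a single unstable direction, $ae^{-z}\mapsto a^2e^{-z}$. By Eq. (3), absorbing one such generation raises $1/x$ by $4a$. At criticality $a=1$, so we expect $1/x_n\simeq4n$ and $\lambda_{n+1}\simeq2n\lambda_n$. A detuning $\delta$ doubles at each generation and takes effect after $\log_2|\delta|^{-1}$ of them.

*Critical scaling.*— Our main result is that this picture holds for the exact flow.

**Theorem.** *Let the bare T lengths have a density and a log-concave tail $H$, as for exponential and box distributions. For every sufficiently small $x_0$ there is a $\mu_c>0$ such that the solutions of Eqs. (2) and (3) have the following properties, where $\delta=\mu_0/\mu_c-1$.*

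*(i) At $\delta=0$ there are cutoffs $\Lambda_n$ and lengths $\lambda_n$, with $\Lambda_n\ll\lambda_n\ll\Lambda_{n+1}$, such that*

$$
\ln\lambda_n=n\ln(2n/e)+O(\sqrt n). \tag{7}
$$

*For each $z>0$, $n\lambda_nS_{\Lambda_n}(z\lambda_n)\to e^{-z}$. Uniformly for $\Lambda_n\le\Lambda\le\Lambda_{n+1}$,*

$$
\frac1{x_\Lambda}=4n+O(\sqrt n),\qquad \frac{\Lambda\mu_\Lambda}{x_\Lambda}=\frac{4\Lambda}{\lambda_n}e^{-\Lambda/\lambda_n}+O(n^{-1/4}). \tag{8}
$$

*(ii) The flow is thermal for small $\delta>0$ and localized for small $\delta<0$. With $n_\delta=\log_2|\delta|^{-1}$, on both sides*

$$
\ln\xi=n_\delta\ln(2n_\delta/e)+O\big(n_\delta^{3/4}\ln n_\delta\big), \tag{9}
$$

*and on the localized side*

$$
1/x_\infty=4n_\delta+O\big(n_\delta^{3/4}\big). \tag{10}
$$

*The implied constants may depend on $H$ and $x_0$.*

Dividing Eq. (9) by $\ln|\delta|^{-1}$ gives the exponent in the abstract. The table compares these results with earlier predictions.

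| | KT [9,10] | MHI [12] | This work |
|---|---|---|---|
| Critical T lengths | $\ell^{-2}$ | $(\ell\ln\ell)^{-2}$ | exponential generations |
| Critical $x_\Lambda$ | $\propto1/\ln\Lambda$ | $1/\ln\Lambda$ | $\ln\ln\Lambda/(4\ln\Lambda)$ |
| Critical $\Lambda\mu_\Lambda/x_\Lambda$ | — | $1$ | oscillates between $0$ and $4/e$ |
| $\ln\xi$ | $\propto\lvert\delta\rvert^{-1/2}$ | $n_\delta\ln n_\delta$ | $n_\delta\ln n_\delta-(1-\ln2)n_\delta$ |
| $x_\infty$ | $\propto\lvert\delta\rvert^{1/2}$ | $1/(n_\delta\ln n_\delta)$ | $1/(4n_\delta)$ |

The smooth separatrix also produces a term $n_\delta\ln\ln n_\delta$ in $\ln\xi$, which Ref. [12] drops as subdominant. Equation (9) shows that this term is absent.

The proof also applies when $x=1/\beta$ is held fixed, which is the line $\alpha=-1$ of the family in Ref. [9]. For large $\beta$, every limit point of $\ln\xi/\ln|\delta|^{-1}$ as $\delta\to0$ equals

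$$
\nu=\log_2(\beta/2)+O(\beta^{-1/4}\ln\beta). \tag{11}
$$

*Summary and discussion.*— The critical trajectory found here is a staircase in which each generation of inclusions raises $1/x$ by four. The constants in Eqs. (7)–(10) are the same for all bare models covered by the theorem. The peaks of $\Lambda\mu_\Lambda$ decay only logarithmically, so the $\ell^{-2}$ law survives as an envelope. Successive generations differ in size by a factor $1/2x$ and overlap unless $x$ is small. This may be why simulations [11] see a smooth power law.

The theorem concerns the RG equations, whose relation to a microscopic Hamiltonian remains a physical hypothesis. It also requires small $x_0$. We expect the same behavior at larger $x_0$, and when $x$ fluctuates between blocks as in Ref. [11], but we have not proved either extension. Nor have we treated the line $\alpha\beta=1$ of Ref. [9], where the I distribution is only approximately exponential.

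---

# Supplementary Material

> Section S1 rewrites the MHI equations. Section S2 bounds the difference between the exact flow and the map $\mathcal R$ over one generation. Section S3 analyzes $\mathcal R$. Section S4 gives sufficient conditions for each phase. Section S5 combines these results, using standard shooting and invariant-cone arguments, to prove the theorem.

## S1: Form of the flow equations

MHI use $r_\Lambda=xs_\Lambda$ and $R_\Lambda=x\mu_\Lambda$. Their exact Eqs. (12) and (13) are

$$
\frac{dx}{d\Lambda}=-\frac{\Lambda r_\Lambda(\Lambda)(1+x)}{1+\Lambda R_\Lambda/x},\qquad
\partial_\Lambda r_\Lambda(\ell)=\frac1x\Big(\frac{dx}{d\Lambda}-R_\Lambda\Big)r_\Lambda(\ell)+\frac1x(r_\Lambda*r_\Lambda)(\ell-\Lambda/x),
$$

with $r_\Lambda$ supported on $\ell\ge\Lambda$. Setting $m=1/x$ gives

$$
\partial_\Lambda s=-\mu s+(s*s)(\ell-\Lambda m),\qquad \mu'=-s_\Lambda(\Lambda),\qquad [\ln(1+m)]'=-\frac{\Lambda\mu'}{1+\Lambda\mu}. \tag{S1}
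$$

Integrating the first equation over $\ell>h$ gives Eq. (2). The last one integrates to Eq. (3). Note that $\mu_\Lambda$ is nonincreasing, while $m_\Lambda$ and $S_\Lambda(h)$ are nondecreasing in $\Lambda$.

## S2: One generation of the exact flow

### S2.1: Statement

A *frame* consists of a length $\lambda$ and a small number $\varepsilon$. Put $\eta=\sqrt\varepsilon$ and $K=1/\eta$. The *profile* at cutoff $\Lambda=t_0\lambda$ is

$$
F(z)=\frac{\lambda}{4\varepsilon}S_\Lambda(\lambda z)\,\mathbf 1\{z\ge t_0\}.
$$

We use the norms $\|F\|=\int_0^\infty(1+z)|F|\,dz$ and $\|F\|_+=\|F\|+\sup|F|$. A state $(F,M)$ is *admissible* if

$$
t_0\le3\eta,\qquad \|F\|_+\le B,\qquad |\ln\varepsilon M|\le\eta .
$$

The constant $B$ is fixed in Sec. S5. Constants $C$ may depend on $B$ but not on $\varepsilon$. Since $F$ is nonincreasing beyond $t_0$, averaging over $[z/2,z]$ gives

$$
F(z)\le\frac{8\|F\|}{3z^2}\quad(z\ge2),\qquad F(z)\le\frac{9\|F\|_+}{(1+z)^2}\quad(z\ge0). \tag{S2}
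$$

Run the flow to the cutoff $K\lambda$. Let $(\hat F,\hat M)$ be the resulting state in the frame $(\lambda/2\varepsilon,\varepsilon)$. For two flows, write $\Delta X=\tilde X-X$ and $\sigma=\ln(\tilde M/M)$.

**Lemma 1.** *For small $\varepsilon$, an admissible state satisfies*

$$
\|\hat F-\mathcal RF\|\le C\eta,\qquad \hat M=M+4\!\int\! F+O(\eta),\qquad \sup\hat F\le\tfrac43\|F\|+2\!\int\! F^2+C\eta. \tag{S3}
$$

*Two admissible states with the same cutoff and frame satisfy*

$$
\|\Delta\hat F-\Delta(\mathcal RF)\|\le C(\eta\|\Delta F\|+|\sigma|),\qquad |\hat\sigma-\sigma|\le C\varepsilon(\|\Delta F\|+|\sigma|). \tag{S4}
$$

### S2.2: Bounds on a single flow

Take $\lambda=1$. For $t_0\le t\le K$ write $S_t=4\varepsilon F_t$, $s_t=4\varepsilon f_t$, $w_t=F_t(t)$ and $g_t=tm_t$. Splitting the indicator in Eq. (2) gives

$$
\partial_tF_t(h)=4\varepsilon q_t(h),\qquad q_t(h)=w_t^2\,\mathbf 1\{h<g_t\}-w_tF_t(h)+P_t(h), \tag{S5}
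$$

$$
P_t(h)=\iint d\ell\,d\ell'\,f_t(\ell)f_t(\ell')\,\mathbf 1\{g_t\le h<g_t+\ell+\ell'\}.
$$

In the variable $h$, the norm of the final frame is $\|G\|'=\int(1+2\varepsilon h)|G|\,dh$. Here $F_t$ is set to zero for $h<t$.

Let $J=\int_{t_0}^tw^2$. Since $0\le q_t\le w_t^2$, we have $0\le w_t-F(t)\le4\varepsilon J$. Hence $J\le2\int F^2+32\varepsilon^2KJ^2$, and $J\le C$ by continuity in $t$. Equations (S2) and (3), with $\varepsilon=K^{-2}$, now give

$$
0\le w_t-F(t)\le C\varepsilon,\qquad w_t\le C(1+t)^{-2},\qquad |\varepsilon m_t-1|\le C\eta. \tag{S6}
$$

In particular $\int_{t_0}^Kw=\int F+O(\eta)$, and Eq. (3) yields the formula for $\hat M$. Also $\sup\hat F=w_K/2\varepsilon\le F(K)/2\varepsilon+2J$, which yields the last bound in Eq. (S3).

For $g,\tilde g\le2t/\varepsilon$, direct integration gives

$$
\varepsilon\|\mathbf 1\{h<g\}\|'\le Ct(1+t),\qquad \|\mathbf 1\{h<\tilde g\}-\mathbf 1\{h<g\}\|'\le C(1+t)|\Delta g|. \tag{S7}
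$$

Define the moment

$$
I_t=\int(\ell+\varepsilon\ell^2)f_t\,d\ell=(t+\varepsilon t^2)w_t+\|F_t\|'.
$$

Then

$$
\|P_t\|'\le\iint f_tf_t\,\big[(1+2\varepsilon g_t)(\ell+\ell')+\varepsilon(\ell+\ell')^2\big]\le C(1+t)w_tI_t .
$$

Equations (S5)–(S7) imply $I_t\le C+C\varepsilon\int_{t_0}^tI_\tau\,d\tau/(1+\tau)$. Gronwall's inequality gives $I_t\le C$.

### S2.3: Difference of two flows

Set $Y=\int_{t_0}^K|\Delta w_t|\,dt$ and $D=\sup_t\|\Delta F_t\|'$. Equation (3) gives

$$
|\Delta\ln M_t-\sigma|\le4\varepsilon Y,\qquad \varepsilon|\Delta g_t|\le Ct\,(|\sigma|+\varepsilon Y+\varepsilon t|\Delta w_t|). \tag{S8}
$$

Write $\Delta q_t=\Delta(w_t^2)\mathbf 1\{h<g_t\}+E_t$. The remainder $E_t$ has four parts, which we bound in $\|\cdot\|'$.

1. Changing $g_t$ in the first term of $q_t$ costs $C(1+t)^{-3}|\Delta g_t|$, by Eq. (S7).
2. Changing $w_tF_t$ costs $C|\Delta w_t|+CD(1+t)^{-2}$.
3. Changing $g_t$ in $P_t$ alters the indicator on a set of length at most $2|\Delta g_t|$. This costs $C[(1+t)w_t^2+\varepsilon w_tI_t]\,|\Delta g_t|\le C(1+t)^{-3}|\Delta g_t|$.
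4. Changing $f_t$ in $P_t$ gives, at $h=g_t+y$, the integral of $(f_t+\tilde f_t)(\ell)$ against the tail of $\Delta f_t$ at $y-\ell$. For $y<\ell+t\le2\ell$ this tail equals $\Delta w_t$, and the cost is $C(1+t)|\Delta w_t|$. For larger $y$ it equals $\Delta F_t(y-\ell)$, and the cost is $D\int(f_t+\tilde f_t)(1+2\varepsilon g_t+2\varepsilon\ell)\,d\ell\le CD/(1+t)$.

Summing these bounds and using Eq. (S8),

$$
W\equiv4\varepsilon\int_{t_0}^K\|E_t\|'\,dt\le C\eta(Y+D)+C|\sigma|. \tag{S9}
$$

Now integrate the flow:

$$
\Delta F_t(h)=\Delta F(h)+4\varepsilon\int_{t_0}^t\big[\Delta(w_\tau^2)\mathbf 1\{h<g_\tau\}+E_\tau(h)\big]d\tau . \tag{S10}
$$

Taking the norm gives $D\le\|\Delta F\|+CY+W$. Setting $h=t$ and integrating over $t$ gives

$$
Y_1\equiv\int_{t_0}^K|\Delta w_t-\Delta F(t)|\,dt\le C\eta Y+W.
$$

Since $Y\le\|\Delta F\|+Y_1$, these inequalities close for small $\eta$:

$$
Y+D\le C(\|\Delta F\|+|\sigma|),\qquad Y_1+W\le C(\eta\|\Delta F\|+|\sigma|). \tag{S11}
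$$

With Eq. (S8), this proves the second bound in Eq. (S4).

For the first bound, we compare Eq. (S10) at $t=K$, $h\ge K$, with

$$
4\varepsilon\int_0^\infty\Delta(F^2)(\tau)\,\mathbf 1\{h<\tau/\varepsilon\}\,d\tau,\qquad h\ge0,
$$

which is $\Delta(\mathcal RF)$ in the variable $h$. The following steps turn one into the other.

| Step | Cost in $\Vert\cdot\Vert'$ |
|---|---|
| Drop $\Delta F(h)$ for $h\ge K$ | $(K^{-1}+2\varepsilon)\Vert\Delta F\Vert$ |
| Drop $E_\tau$ | $W$ |
| Replace $\Delta(w^2)$ by $\Delta(F^2)$ | $CY_1+C\varepsilon K\Vert\Delta F\Vert$ |
| Replace $g_\tau$ by $\tau/\varepsilon$ | $C\eta\Vert\Delta F\Vert$ |
| Add the range $\tau>K$ | $CK^{-1}\Vert\Delta F\Vert$ |
| Add the range $h<K$ | $C\varepsilon K\Vert\Delta F\Vert$ |

The costs follow from Eqs. (S2), (S6) and (S7). The third row uses

$$
\Delta(w^2)-\Delta(F^2)=(w+\tilde w)(\Delta w-\Delta F)+O(\varepsilon)\,\Delta F.
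$$

By Eq. (S11), the costs add up to the first bound in Eq. (S4). Choosing $\tilde F=0$ and $\sigma=0$ there gives the first bound in Eq. (S3). ∎

## S3: Properties of the generation map

### S3.1: Nonlinear estimates

The bilinear form $\mathcal R(F,G)=2\int_{z/2}^\infty FG$ satisfies

$$
\|\mathcal R(F,G)\|\le4\int_0^\infty y(1+y)|FG|\,dy\le4\|F\|\sup_y\,y|G(y)|. \tag{S12}
$$

Let $F$ be admissible, and let $F_*$ and $z^2F_*'$ be bounded. If $d=\|F-F_*\|\le1/4$, then

$$
\sup_z\,z|F(z)-F_*(z)|\le C(\sqrt d+\eta). \tag{S13}
$$

For $z<2t_0$ this follows from boundedness. For $z\ge2t_0$, put $y=z\sqrt d$. By monotonicity, $F(z)$ lies between the averages of $F$ over $[z,z+y]$ and $[z-y,z]$. Each average differs from $F_*(z)$ by at most $Cy/z^2+d/y$, which proves Eq. (S13).

### S3.2: Linearization at the exponential profile

Let $e_0=e^{-z}$ and $e_1=(1-z)e^{-z}$. The linearization of $\mathcal R$ at $e_0$ is $\mathcal L\varphi=4\int_{z/2}^\infty e^{-y}\varphi(y)\,dy$. The functions $\phi_j=e^z\mathcal L^j\varphi$ obey

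$$
\phi_{j+1}(z)=2\,\mathbb E\,\phi_j\big(\tfrac{z+X}2\big),\qquad \phi_{j+1}'(z)=\phi_{j+1}(z)-2\phi_j(z/2), \tag{S14}
$$

where $X$ is exponentially distributed with unit mean. In particular $\mathcal Le_0=2e_0$ and $\mathcal Le_1=e_1$.

Starting from $|\phi_1|\le4e^{z/2}\|\varphi\|$, Eq. (S14) gives $|\phi_3''|\le Ce^{z/2}\|\varphi\|$. With $Z_j=\sum_{i=1}^j2^{-i}X_i$ for independent copies $X_i$ of $X$,

$$
|\phi_{3+j}''(z)|=2^{-j}\big|\mathbb E\,\phi_3''(2^{-j}z+Z_j)\big|\le C2^{-j}e^{z/2}\|\varphi\| .
$$

By Taylor's formula, $\mathcal L^j\varphi$ therefore lies within $C2^{-j}\|\varphi\|$ of the span of $e_0$ and $e_1$. Apart from the simple eigenvalues $2$ and $1$, the spectrum of $\mathcal L$ thus lies in the disk of radius $1/2$.

The spectral projections decompose any function as $ue_0+be_1+\psi$. We choose an equivalent norm $|u|+|b|+\|\psi\|_*$, also denoted $\|\cdot\|_*$, with $\|\mathcal L\psi\|_*\le\frac23\|\psi\|_*$.

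The mode $e_1$ is a change of length unit. Replacing $\lambda$ by $(1+b)\lambda$ acts as $T_bF(z)=(1+b)F((1+b)z)$, and

$$
T_be_0=e_0+be_1+O(b^2),\qquad \|(T_b-1)\mathcal L\varphi\|\le C|b|\,\|\varphi\|. \tag{S15}
$$

The second bound holds because $(\mathcal L\varphi)'=-2e^{-z/2}\varphi(z/2)$.

### S3.3: Attraction of log-concave profiles

The next lemma is a nonlinear analogue of the convergence of iterated tail integrals to an exponential [14].

**Lemma 2.** *For log-concave $H$ there are a unit of length and a $p_*>0$ such that $H_j=\mathcal R^j(p_*H)$ is uniformly bounded and $\|H_j-e_0\|\to0$.*

*Proof.* Let $G_j=\mathcal R^jH$. For $j\ge1$ let $\tau_j=-G_j/G_j'$, set to zero beyond the support of $G_j$. Then

$$
\tau_{j+1}(z)=2\int_0^\infty\Big[\frac{G_j(z/2+y)}{G_j(z/2)}\Big]^2dy. \tag{S16}
$$

If $G_j$ is log-concave, this is nonincreasing in $z$, so $G_{j+1}$ is log-concave too.

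For $j\ge1$, Eq. (S16) reads $\tau_{j+1}(z)=\mathbb E\,\tau_j(V)$, where $V\ge z/2$ has tail $G_j(y)^2/G_j(z/2)^2$. Hence $\tau_j(0)$ is nonincreasing in $j$. It follows that $V$ is stochastically smaller than $(z+\tau_1(0)X)/2$. Iterating,

$$
\tau_j(0)\ge\mathbb E\,\tau_1\big(\tau_1(0)Z_\infty\big)>0,
$$

because $Z_\infty$ is arbitrarily small with positive probability. So $\tau_j(0)$ has a positive limit, which we take as the unit of length.

The function $\bar G_j=G_j/G_j(0)$ is bounded by $e^{-z/\tau_j(0)}$, and

$$
2\int_0^\infty\big(e^{-2z/\tau_j(0)}-\bar G_j^2\big)dz=\tau_j(0)-\tau_{j+1}(0)\to0 .
$$

Dominated convergence gives $\|\bar G_j-e_0\|\to0$.

Finally, $\ln G_{j+1}(0)=2\ln G_j(0)+\ln\tau_{j+1}(0)$, and the last term tends to zero. So $2^{-j}\ln G_j(0)$ has a limit $-\ln p_*$, and $H_j(0)=p_*^{2^j}G_j(0)\to1$. ∎

## S4: Criteria for the two phases

**Lemma 3.** *Let $(F,M)$ be admissible, with $\varepsilon$ small.*

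*(a) If $\|F\|_+\le10^{-5}$, the flow is localized and $1/x_\infty=M+O(\ln M)$.*

*(b) If $F(1)\ge7$, the flow is thermal.*

*In both cases $\xi\le\lambda\,e^{C\ln^2M}$.*

*Proof.* Take $\lambda=1$.

(a) By Eq. (S2), $S_{t_0}(h)\le\kappa(1+h)^{-2}$ with $\kappa=10^{-3}/M$. Put $\gamma=1+1/\ln M$, and suppose that $\mu_t\le2\kappa(1+t)^{-\gamma}$ on $[t_0,h]$. Then $\int\mu_t\,dt\le2\kappa\ln M$, so $m_t\le M_t\le2M$.

For $t\le h/6M$ we have $tm_t\le h/3$. One of the two merging blocks must then exceed $h/3$, so $Q_t(h)\le2\mu_t\mu_{h/3}$. For larger $t$ we use $Q_t\le\mu_t^2$. Equation (2) gives

$$
\begin{aligned}
\mu_h&\le\frac{\kappa}{(1+h)^2}+\frac{8\kappa^2\ln M}{(1+h/3)^\gamma}+\frac{4\kappa^2}{(1+h/6M)^\gamma}\\
&\le\frac{\kappa\,(1+72\kappa\ln M+400\kappa M)}{(1+h)^\gamma}<\frac{2\kappa}{(1+h)^\gamma},
\end{aligned}
$$

where we used $M^\gamma=eM$ and $\gamma\le2$. By continuity, the assumed bound holds for all $t$.

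Thus $t\mu_t\to0$, and Eq. (3) gives $M_\infty=M+O(\ln M)$. Moreover $t\mu_t<1/4M^2\le x_t^2$ once $\ln t>C\ln^2M$.

(b) We have $m_t\ge m_*\equiv M/2$. Put $h_j=(m_*/2)^j$ and $v_j=h_j\mu_{h_j}$, so that $v_0\ge28\varepsilon\ge12/m_*$.

For $t\in[h_j/2,h_j]$ we have $tm_t\ge h_{j+1}$. Equation (2) then becomes

$$
\partial_tS_t(h_{j+1})=\mu_t\,[\mu_t-S_t(h_{j+1})].
$$

Since $\mu_t\ge\mu_{h_j}$ on this interval,

$$
\mu_{h_{j+1}}\ge S_{h_j}(h_{j+1})\ge\mu_{h_j}\big(1-e^{-v_j/2}\big). \tag{S17}
$$

While $v_j\le1$, this implies $m_*v_{j+1}/6\ge(m_*v_j/6)^2$. Hence $v_J>1$ for some $J=O(\ln\ln M)$. From then on $v_{j+1}\ge2v_j$, so the factors in Eq. (S17) have a product bounded away from zero. Thus $\mu_\infty\ge1/(Ch_J)$ and $\xi\le1/\mu_\infty\le Ch_J$. ∎

## S5: Critical trajectory and correlation length

### S5.1: Iteration near the exponential profile

We first check that admissibility persists. For a bounded reference profile $F_*$ with exponential decay, Eqs. (S3) and (S12) give

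$$
\|\hat F\|_+\le\Gamma(F_*)+C(\|F-F_*\|+\eta),\qquad \Gamma(F_*)=\tfrac43\|F_*\|+2\!\int\! F_*^2+\|\mathcal RF_*\|. \tag{S18}
$$

Our reference profiles are $ae_0$ with $a\le20$, and $e^\theta H_j$ with $|\theta|\le1$. Choose $B$ larger than twice the supremum of $\Gamma(F_*)+\|F_*\|_+$ over them. An admissible state close enough to one of them then has an admissible successor.

The remaining small constants are chosen in the order $a_-$, $c$, $\rho$, $x_0$, each small compared with the preceding ones.

Take $\varepsilon=1/M$ and write $F=a(e_0+\varphi)$ with $\varphi=be_1+\psi$. Suppose that $a\in[a_-,20]$ and $\|\varphi\|_*\le4c$. Define the next frame by

$$
\lambda'=(1-b)\lambda M/2,\qquad \varepsilon'=1/M',\qquad M'=\hat M,
$$

so that the next profile is $F'=(M'/M)\,T_{-b}\hat F$. Equations (S3), (S12) and (S13) give

$$
\hat F=a^2(e_0+be_1+\mathcal L\psi)+O(\eta+\|\varphi\|^{3/2}).
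$$

By Eq. (S15), $T_{-b}$ removes the term $be_1$. Therefore

$$
\begin{aligned}
\ln a'&=2\ln a+O(\eta+\|\varphi\|^{3/2}),\\
\|\varphi'\|_*&\le\tfrac34\|\varphi\|_*+C\eta,\\
M'&=M+4a+O(\eta+\|\varphi\|).
\end{aligned} \tag{S19}
$$

The bound $\|\varphi\|_*\le4c$ is preserved, so we can iterate until $a$ leaves $[a_-,20]$. There are two exits.

- If $a$ rises above $20$, Eq. (S13) gives $F(1)\ge7$. The flow is thermal by Lemma 3.
- If $a$ falls below $a_-$, its previous value was at most $2\sqrt{a_-}$. Equation (S18) then gives $\|F\|_+\le10^{-5}$. The flow is localized by Lemma 3.

If $|\ln a|\ge c/8$, Eq. (S19) multiplies $\ln a$ by at least $3/2$ at each step. The flow then exits within a bounded number of steps, on the side given by the sign of $\ln a$.

### S5.2: The critical trajectory

Choose $k$ with $\|H_k-e_0\|_*\le\rho$. In the frame $(1,1/M_0)$ the bare profile is $pH$, with $p=\mu_0M_0/4$. Parametrize $p=p_*\exp(2^{-k}\theta)$ with $|\theta|\le c/4$, so that $\mathcal R^k(pH)=e^\theta H_k$.

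Apply Lemma 1 $k$ times with $b=0$. When comparing two flows we always use the frames of the first. Since $\Delta(\mathcal RF)=\mathcal R(F+\tilde F,\Delta F)$, induction with Eqs. (S12) and (S13) gives, as $x_0\to0$,

$$
F=e^\theta H_k+o(1),\qquad \Delta F=\Delta(e^\theta)\,[H_k+o(1)],\qquad \sigma=O(\varepsilon|\Delta\theta|). \tag{S20}
$$

We count generations $n$ from this point and continue with Eq. (S19). Initially $\ln a=\theta+O(\rho)$ and $\|\varphi\|=O(\rho)$. So $\theta=c/4$ exits on the thermal side and $\theta=-c/4$ on the localized side.

If a value of $\theta$ exits, finitely many applications of Eq. (S4) show that all nearby values meet the same criterion of Lemma 3. Every exiting value is thus an interior point of one of the two phases. The interval is connected, so some $\theta_c$ is interior to neither phase, and it never exits. This defines $\mu_c$.

Along this trajectory $M_n$ grows linearly, so $\eta_n=O(n^{-1/2})$. Put $r_n=\rho(3/4)^n+\eta_n$. Equation (S19) gives $\|\varphi_n\|=O(r_n)$ and $\ln a_{n+1}=2\ln a_n+O(r_n)$. Because $\ln a_n$ stays bounded, solving this recursion backwards gives

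$$
|\ln a_n|\le C\sum_{j\ge0}2^{-j}r_{n+j}=O(r_n).
$$

Hence

$$
\|F_n-e_0\|=O(r_n),\qquad M_{n+1}-M_n=4+O(r_n),\qquad \frac{\lambda_{n+1}}{\lambda_n}=\frac{M_n}2\,[1+O(r_n)]. \tag{S21}
$$

Summation gives $M_n=4n+O(\sqrt n)$ and Eq. (7). The cutoffs are $\Lambda_{n+1}=\lambda_n\sqrt{M_n}$.

Within generation $n$, Eqs. (3) and (S6) give $1/x_\Lambda=M_n+O(1)$ and

$$
\Lambda\mu_\Lambda/x_\Lambda=4tF_n(t)+O(\eta_n),\qquad t=\Lambda/\lambda_n .
$$

Equation (S13) now yields Eq. (8) and the pointwise convergence of $F_n$. This proves part (i).

### S5.3: Departure from criticality

Compare a flow with $\theta\ne\theta_c$ to the critical one, in the critical frames. Write $\Delta F_n=u_ne_0+\chi_n$, where $\chi_n$ has no $e_0$ component. By Eq. (S20), $u_0/\delta$ lies between two positive constants and $|u_0|\le c$. The cone conditions

$$
\|\chi_n\|_*\le|u_n|,\qquad |\sigma_n|\le\eta_n|u_n| \tag{S22}
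$$

also hold at $n=0$.

Suppose they hold at step $n$, with $|u_n|\le c$. Both states are then admissible, and both profiles are within $O(r_n+|u_n|)$ of $e_0$. We have

$$
\Delta(\mathcal RF)=\mathcal L\Delta F+\mathcal R(F+\tilde F-2e_0,\Delta F).
$$

Equations (S4), (S12), (S13) and (S15) therefore give

$$
\Delta F_{n+1}=\mathcal L\Delta F_n+O(\omega_n|u_n|),\qquad \omega_n=\sqrt{r_n}+\sqrt{|u_n|}.
$$

Taking components, and using the second bound in Eq. (S4),

$$
\begin{aligned}
u_{n+1}&=2u_n[1+O(\omega_n)],\\
\|\chi_{n+1}\|_*&\le(1+C\omega_n)|u_n|,\\
|\sigma_{n+1}|&\le(\eta_n+C\varepsilon_n)|u_n| .
\end{aligned} \tag{S23}
$$

Since $\omega_n$ is small and $\eta_{n+1}/\eta_n$ is close to one, Eq. (S22) holds at step $n+1$.

Let $N$ be the first step with $|u_N|>c$, so that $|u_N|\le3c$. Geometric growth gives $\sum_{n<N}\sqrt{|u_n|}=O(1)$, while $\sum_{n<N}\sqrt{r_n}=O(N^{3/4})$. Therefore

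$$
N=n_\delta+O\big(n_\delta^{3/4}\big). \tag{S24}
$$

At step $N$, pass to the frame $(\lambda_N,1/\tilde M_N)$ of the detuned flow. There $\|\varphi\|_*\le4c$ and $|\ln a|\ge c/2$, and $\ln a$ has the sign of $\delta$. By Sec. S5.1, the flow exits after a bounded number of further steps. It is thermal for $\delta>0$ and localized for $\delta<0$.

At $\Lambda=\lambda_N$, the product $\Lambda\mu_\Lambda$ is of order $x_\Lambda$, so $\xi\ge\lambda_N$. Lemma 3 gives $\xi\le\lambda_Ne^{O(\ln^2N)}$. On the localized side it also gives

$$
1/x_\infty=\tilde M_N+O(\ln N)=4N+O(\sqrt N).
$$

Equations (7) and (S24) now imply Eqs. (9) and (10). This proves part (ii). ∎

### S5.4: Fixed asymmetry

Replace Eq. (3) by $m\equiv\beta$, and set $M\equiv1+\beta$. All the estimates on profiles remain valid, with $\sigma=\Delta g=0$ and constant $\eta=(1+\beta)^{-1/2}$. Equations (S21) and (S23) give

$$
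\ln\lambda_N=N\big[\ln(\beta/2)+O(\beta^{-1/2})\big]+O(1),\qquad N=n_\delta\big[1+O(\beta^{-1/4})\big]+O(1).
$$

Lemma 3 gives $\ln\xi=\ln\lambda_N+O(1)$. The $O(1)$ terms may depend on $\beta$ but not on $\delta$, so Eq. (11) follows.
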